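\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\it Definition}
\newtheorem{example}[theorem]{\it Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Monotonicity equivalence and measurable crowns
for systems of distributions on a Polish poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monotonicity equivalence holds for a pair $(\cA,\cS)$ of posets if every
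stochastically monotone system $(P_\alpha:\alpha\in\cA)$ of distributions
on $\cS$ has a monotone coupling. For finite posets Machida proved it when
$\cS$ is in Class~W and $\cA$ is synchronizable. We show that this theorem
extends to a partially ordered Polish space of Class~W exactly when the
space carries no measurable crown. This obstruction is not detected by
finite subposets, and is not even an invariant of order isomorphism.
More generally, we give a necessary and sufficient condition for
monotonicity equivalence for every poset $\cA$, of any cardinality, and
every Polish space $\cS$ with a closed partial order. The coupling is built
without choosing a root in $\cS$, since a measurable choice need not exist.

\medskip\noindent
{\em AMS\/} 2020 {\em subject classifications.\/}
Primary 60E15; secondary 06A06, 28A35, 05C05.
\end{abstract}

\section{Introduction}

Posets are written as $\cA$, $\cS$, their ground sets as $A$, $S$, and
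their duals as $\cA^*$, $\cS^*$. Subposets are always induced. The down-set
and the up-set generated by a point or a set $V$ are $\dn V$ and $\up V$.
A nonempty subset is \emph{connected} if its comparability graph is.
We need four named posets: the \emph{diamond} $a<b,c<d$; the \emph{bowtie}
$a,b<c,d$; the \emph{Y-poset} $y_1,y_2<z<w$ (its dual has the same name);
and the \emph{$n$-legged W$_\star$-poset} $y_1,\dots,y_n<z$.
A finite poset is \emph{acyclic} if its Hasse diagram is a forest.
An arbitrary poset is \emph{acyclic} if each finite subset lies in a finite
acyclic subposet. It is \emph{enlargeable} if each finite subposet is
isomorphic to a subposet of some finite acyclic poset.

A \emph{Polish poset} $\cS$ is a nonempty Polish space with a partial order
which is closed in $S\times S$. We put it in \emph{Class~B} if some finite
subposet is not acyclic. Otherwise it is in \emph{Class~Y} if it contains a
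Y-poset, and in \emph{Class~W} if it does not. For finite connected posets
these are the classes of~\cite{fm2001}, with the paths counted in Class~W
as in~\cite{machida}. Let $d_\star(\cS)\le\infty$ be the supremum of the
numbers of legs of the W$_\star$-posets in $\cS$, and let
$d^\star(\cS)=d_\star(\cS^*)$.

For Borel probability measures on $S$, the relation $P\preceq P'$ means
that $P(U)\le P'(U)$ for all Borel up-sets $U$. By the theorem of
Strassen~\cite{strassen} and Kamae, Krengel and O'Brien~\cite{kko}, it
holds if and only if $P$ and $P'$ have a coupling carried by $\{x\le y\}$.
A system $(P_\alpha:\alpha\in\cA)$ is \emph{stochastically monotone} if
$\alpha\le\beta$ implies $P_\alpha\preceq P_\beta$. It is \emph{realizably
monotone} if there are random variables $X_\alpha$ with laws $P_\alpha$ on
one probability space such that $X_\alpha\le X_\beta$ almost surely for
each pair $\alpha\le\beta$. (For countable $\cA$ the null sets can be
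discarded. For $\cA=\mathbb{R}$ this may be impossible~\cite{kk}.)
\emph{Monotonicity equivalence} for $(\cA,\cS)$ means that the first
property implies the second.

Although Strassen's theorem concerns Polish posets, the classification of
such pairs has been pursued for finite ones. Fill and
Machida~\cite{fm2001} settled Class~B, Class~Y and the paths. A finite
connected poset $\cA$ is \emph{synchronizable for Class~W$_\star$} if its
minimal elements are the vertices of a tree in which those below any given
element form a subtree. It is \emph{synchronizable} if both $\cA$ and
$\cA^*$ have this property. Machida~\cite[Theorem~3.1]{machida} proved
monotonicity equivalence for synchronizable $\cA$ and finite $\cS$ of
Class~W, a result announced in~\cite{fm2002}. He also showed that each
non-synchronizable $\cA$ fails for some $\cS$ of Class~W. His coupling is
defined by a recursion from a root of the Hasse diagram of $\cS$.

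We remove the finiteness of both posets. The answer then depends on the
following notion.

\begin{definition}\label{crown}
A \emph{measurable crown} in $\cS$ is a pair $(\pi,\pi')$ of probability
measures on $S\times S$ with the same two marginals, carried respectively
by Borel sets $H,H'\subseteq\{x\le y\}$, such that $\{x,y,x',y'\}$ is not a
chain for any $(x,y)\in H$ and $(x',y')\in H'$.
\end{definition}

Define a down-set and an up-set of $\cS$, both analytic, by
\[
 S_0=\{x:\up x\text{ is not a chain}\},\qquad
 S_1=\{x:\dn x\text{ is not a chain}\}.
\]
A measurable crown is carried by $S_0\times S_1$. Indeed, for almost every
$x$ there are $(x,y)\in H$ and $(x,y')\in H'$, and then $y$ and $y'$ are
incomparable; the second coordinate is treated dually. If $\cS$ has no
three-element chain, a measurable crown thus exists exactly when
$\{x<y\}$ carries a nonzero finite signed measure with zero marginals.
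This condition is familiar from the study of extremal doubly stochastic
measures~\cite{akm} and of circulations on measurable forests~\cite{kun}.

\begin{example}\label{rotation}
Let $\theta$ be irrational and $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. The
following posets are in Class~W, with $d_\star=d^\star=2$.

(a) Order $\mathbb{T}\times\{0,1\}$ by $(t,0)<(t,1),(t+\theta,1)$.
Lebesgue measure on the two kinds of edges gives a measurable crown
(cf.~\cite[Example~3.4]{akm}).

(b) Order $\mathbb{R}\times\{0,1\}$ by the same rule. A signed measure with
zero marginals is given by some $\mu(dt)$ on edges of the first kind and
$-\mu(dt)$ on those of the second, with $\mu$ invariant under translation
by $\theta$. Hence $\mu=0$, and there is no measurable crown.

(c) Put each $t\in\mathbb{T}$ below its class in $\mathbb{T}/(t\sim-t)$ and
its class in $\mathbb{T}/(t\sim\theta-t)$, following the idea
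of~\cite{laczkovich}. Now $\mu$ is odd under both reflections. It is
therefore invariant under rotation by $\theta$ and has total mass zero, so
again $\mu=0$. Here no Borel set contains exactly one minimal element from
each component, by Vitali's argument.
\end{example}

The posets (a) and (b) are isomorphic, each being a union of continuum many
two-way infinite fences. Nevertheless, monotonicity equivalence holds in
(b) for every $\cA$, and in (a) only for acyclic $\cA$. In (c) it holds for
every $\cA$, although roots cannot be chosen measurably.

These assertions are instances of Theorem~\ref{main}, which decides
monotonicity equivalence for all pairs $(\cA,\cS)$. In
Section~\ref{main.sec} we state it, and show that in the absence of
measurable crowns the flow of mass along maximal chains does not depend on
the coupling. In Section~\ref{suff.sec} we use this flow to prove
sufficiency. For Class~W we replace the recursion of~\cite{machida} by a
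signed coupling, which we then convert into a genuine one.
Section~\ref{nec.sec} proves necessity.

\section{Monotonicity equivalence on Polish posets}\label{main.sec}

For $n\le\infty$ we call $\cA$ \emph{$n$-Helly} if every finite collection
of at most $n$ pairwise intersecting connected down-sets has a common
element. This is no restriction when $n\le2$.

\begin{theorem}\label{main}
Let $\cA$ be any poset and $\cS$ any Polish poset.
\begin{enumerate}
\item If $\cS$ is in Class~B or has a measurable crown, then monotonicity
equivalence holds if and only if $\cA$ is acyclic.
\item If $\cS$ is in Class~Y and has no measurable crown, then it holds if
and only if $\cA$ is enlargeable.
\item If $\cS$ is in Class~W and has no measurable crown, then it holds if
and only if $\cA$ is $d_\star(\cS)$-Helly and $\cA^*$ is
$d^\star(\cS)$-Helly.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{sync}
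Let $\cS$ be a Polish poset of Class~W. Monotonicity equivalence holds for
every synchronizable $\cA$ if and only if $\cS$ has no measurable crown.
This is always the case for countable $\cS$. If there is no measurable
crown and $d_\star(\cS)=d^\star(\cS)=\infty$, then synchronizability is
also necessary for finite connected $\cA$.
\end{corollary}

We use three facts about finite posets from~\cite{fm2001}.
\begin{itemize}
\item[(F1)] Monotonicity equivalence holds if $\cA$ is acyclic.
\item[(F2)] It holds if every component of the Hasse diagram of $\cS$ is a
path.
\item[(F3)] It fails if neither $\cA$ nor $\cS$ is acyclic.
\end{itemize}
We also use that it is preserved on passing to $(\cA^*,\cS^*)$.
For the universal measurability of analytic sets and for measurable
selection see~\cite{kechris}.

\subsection{Clique trees}

A graph is \emph{chordal} if it has no induced cycle of length at least
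four. A finite chordal graph has a \emph{clique tree}~\cite{gavril}: a tree
on its maximal cliques in which the cliques containing any given vertex
form a subtree. Pairwise intersecting subtrees of a finite tree have a
common node. We also need the gluing of Vorob'ev~\cite{vorobev}. Suppose
that $\Gamma$ is a finite set, and that for each maximal clique $K$ of a
finite chordal graph on $B$ we have a nonnegative measure on $\Gamma^K$.
If these measures agree in total mass and on intersections, they are the
projections of one nonnegative measure on $\Gamma^B$. It is obtained by
attaching the cliques conditionally independently along a clique tree.

Let $\cF$ be a family of nonempty sets. A \emph{cluster} is the union of a
finite subfamily whose intersection graph is connected.

\begin{lemma}\label{helly}
For $3\le n\le\infty$ the following are equivalent.
\begin{enumerate}
\item Any finite collection of at most $n$ pairwise intersecting clusters
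has a common element.
\item The same holds for members of $\cF$, and the intersection graph of
$\cF$ is chordal.
\end{enumerate}
\end{lemma}

\begin{proof}
An induced cycle $M_1,\dots,M_r$ with $r\ge4$ gives three pairwise
intersecting clusters $M_1$, $M_2$, $M_3\cup\dots\cup M_r$ with no common
element. So (i) implies (ii). Conversely, take a clique tree for the
finitely many members which make up the given clusters. The clusters
determine pairwise intersecting subtrees. A common node contains a member
from each cluster, and these members have a common element.
\end{proof}

We call such a family \emph{$n$-Helly}. By (ii) the property passes to
subfamilies, and depends only on which finite subfamilies have a common
element. Every finite subset of a connected down-set $D$ lies in a cluster
of principal down-sets inside $D$. Hence $\cA$ is $n$-Helly if and only if
$\{\dn\alpha:\alpha\in A\}$ is. In that case the \emph{lower bound graph},
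which joins two elements of $\cA$ having a common lower bound, is chordal.

\begin{proof}[Proof of Corollary~\ref{sync} from Theorem~\ref{main}]
Let $\cA$ be finite and connected. If it is synchronizable for
Class~W$_\star$, then the minimal elements of a connected down-set form a
subtree, so $\cA$ is $\infty$-Helly. Conversely, if $\cA$ is
$\infty$-Helly, then the maximal cliques of the lower bound graph are the
sets $\up\beta$ with $\beta$ minimal, and a clique tree is the required
tree. As the diamond is synchronizable and not acyclic, the first and last
assertions follow.

If $\cS$ is countable, the comparable pairs in $S_0\times S_1$ are the
edges of a countable forest. For a measurable crown, $\pi-\pi'$ would be a
nonzero summable function on the edges with sum zero at every vertex. Add
these sums over the vertices on one side of an edge, with opposite signs on
$S_0$ and $S_1$. This shows that the function vanishes on that edge, a
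contradiction.
\end{proof}

\subsection{Finite quotients}

The passage to finite index sets in the next lemma goes back to Ross
(see~\cite[Section~1]{fm2001}).

\begin{lemma}\label{quotient}
Suppose that $(q_*P_\alpha:\alpha\in B)$ is realizably monotone for every
finite $B\subseteq A$ and every monotone Borel map $q$ from $\cS$ to a
finite poset $\cQ$. Then $(P_\alpha:\alpha\in\cA)$ is realizably monotone.
\end{lemma}

\begin{proof}
The couplings of $(P_\alpha:\alpha\in B)$ form a weakly compact set. The
probability of a Borel rectangle is continuous on this set, because the
marginals are fixed and indicators can be approximated in $L^1$ by
continuous functions with values in $[0,1]$. Take a $\sigma$-compact set
$Z$ carrying these marginals, and write
\begin{equation}\label{rectangles}
 \{(x,y)\in Z\times Z:x\not\le y\}=\bigcup_{i\ge1}V_i\times V_i'
\end{equation}
with $V_i,V_i'$ compact. The up-set $\up V_i$ is closed and misses $V_i'$.
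Apply the hypothesis to the map $q$ into $\{0,1\}^n$ given by the
indicators of $\up V_1,\dots,\up V_n$, and lift the resulting coupling to
$S$ conditionally on the fibers of $q$. Then
$(X_\alpha,X_\beta)\notin V_i\times V_i'$ almost surely for $i\le n$ and
$\alpha\le\beta$. Any limit point as $n\to\infty$ is a monotone coupling.

The sets of monotone couplings, indexed by the finite $B$, thus form an
inverse system of nonempty compact spaces. Apply Kolmogorov's extension
theorem to a point of the inverse limit.
\end{proof}

By this lemma and (F1), monotonicity equivalence holds whenever $\cA$ is
acyclic. This is the sufficiency in Theorem~\ref{main}(i).

\subsection{Flux along maximal chains}\label{flux.sec}

From here to the end of Section~\ref{suff.sec}, $\cS$ is not in Class~B and
has no measurable crown. Fix a monotone Borel map $q:\cS\to\cQ$ to a finite
poset, and a stochastically monotone system indexed by a finite connected
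subposet $A_1$ of $\cA$. By inner regularity we may replace $S$ by a subset
which carries these measures and in which \emph{every fiber of $q$ is
$\sigma$-compact}. This creates no new finite subposets or measurable
crowns. From now on $S_0$, $S_1$ and maximal chains refer to this subset.
The sets $S_0$ and $S_1$ are projections of $\sigma$-compact sets, so they
are $\sigma$-compact. They are disjoint because there is no bowtie.
Intervals $[x,y]$ are chains because there is no diamond.

Call a pair $x\le y$ \emph{regular} if $x\notin S_1$ and $y\notin S_0$.
The points comparable with both $x$ and $y$ then form a closed chain
\[
 C(x,y)=\dn x\cup[x,y]\cup\up y,
\]
which is the only maximal chain through $x$ and $y$. Let $E$ be the set of
these chains, with the $\sigma$-field generated by the sets
$\{C:C\cap V\ne\varnothing\}$ for compact $V$. The map
$(x,y)\mapsto C(x,y)$ is measurable, since the preimage of each generator
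is relatively closed. There is a countable collection of compact sets such
that each open set is a union of some of them. The corresponding generators
separate the points of $E$, and give a measurable injection $E\to[0,1]$,
which we call the \emph{code}. By disintegration over the code, two finite
measures on regular pairs with the same image in $E$ can be coupled so that
their chains agree.

A \emph{cut} is a partition of $S$ into a Borel down-set $L\supseteq S_0$
and an up-set $U\supseteq S_1$. For a finite measure $\sigma$ on
$\{x\le y\}$ with marginals $\sigma^1,\sigma^2$, put
$\partial\sigma=\sigma^2-\sigma^1$. Its \emph{flux} $\nu(\sigma)$ across
the cut is the image in $E$ of its restriction to $L\times U$.

\begin{lemma}\label{cancel}
Let $R$ be a Borel equivalence relation on a standard Borel space. For
finite measures write $\mu\approx\mu'$ if they have a coupling carried by
$R$. If $\mu+\rho\approx\mu'+\rho'$ and $\rho\approx\rho'$, then
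$\mu\approx\mu'$.
\end{lemma}

\begin{proof}
The relation $\approx$ is an equivalence relation compatible with sums. So
we may take $\rho'=\rho$, and then $n\mu+\rho\approx n\mu'+\rho$ for all
$n$. Let $\kappa$ be such a coupling. Let $f$ and $f'$ be the densities of
$n\mu$ and $n\mu'$ with respect to its two marginals. The measure
$n^{-1}f(x)f'(x')\kappa$ is carried by $R$, and its marginals are at most
$\mu$ and $\mu'$. Since $ff'\ge f-(1-f')$, its mass is at least
$\|\mu\|-\|\rho\|/n$. Thus a nonzero partial coupling exists if $\mu\ne0$.

Remove partial couplings successively, each with at least half the supremum
of the available masses. After countably many steps the remainders have no
nonzero partial coupling. They again satisfy the hypothesis, with the
removed parts added to $\rho$ and $\rho'$. Hence they vanish.
\end{proof}

\begin{proposition}\label{flux}
If $\partial\sigma=\partial\tilde\sigma$, then
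$\nu(\sigma)=\nu(\tilde\sigma)$ for every cut.
\end{proposition}

\begin{proof}
Having a common upper bound is a Borel equivalence relation on $U$, because
$S$ is $\sigma$-compact and $\up y$ is a chain for $y\in U$. We use
$\approx$ for this relation. Let $\xi$ and $\eta$ be the restrictions of
$\sigma$ to $L\times U$ and $U\times U$, and define $\tilde\xi,\tilde\eta$
likewise. On $U$ the hypothesis reads
\[
 \xi^2+(\eta^2+\tilde\eta^1)=\tilde\xi^2+(\eta^1+\tilde\eta^2).
\]
As $\eta^1\approx\eta^2$ and $\tilde\eta^1\approx\tilde\eta^2$,
Lemma~\ref{cancel} gives $\xi^2\approx\tilde\xi^2$.

Multiplying by densities which depend on $C(x,y)$, choose $\xi_0\le\xi$ and
$\tilde\xi_0\le\tilde\xi$, both with flux
$\nu(\sigma)\wedge\nu(\tilde\sigma)$. They can be coupled with equal
chains, so $\xi_0^2\approx\tilde\xi_0^2$. The remainders $\pi=\xi-\xi_0$
and $\tilde\pi=\tilde\xi-\tilde\xi_0$ have mutually singular fluxes, and
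$\pi^2\approx\tilde\pi^2$ by Lemma~\ref{cancel}.

Select measurably a common upper bound for each pair in this last coupling,
and disintegrate the coupling in both directions. We obtain two Markov
kernels which move points upward and carry $\pi^2$ and $\tilde\pi^2$ to the
same measure. Dually, two downward kernels carry $\pi^1$ and $\tilde\pi^1$
to the same measure. Apply these kernels to the coordinates of $\pi$ and
$\tilde\pi$. This leaves $C(x,y)$ unchanged, so the new measures have equal
marginals and mutually singular fluxes. Two regular pairs with different
maximal chains do not lie in a common chain. Unless $\pi=\tilde\pi=0$,
normalization therefore gives a measurable crown.
\end{proof}

For $\alpha\le\beta$ in $A_1$ fix a monotone coupling
$\sigma_{\alpha\beta}$ of $P_\alpha$ and $P_\beta$. Along a closed walk in
the comparability graph of $A_1$, let $\sigma$ be the sum of the couplings
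of the upward steps and $\tilde\sigma$ that of the downward steps. Then
$\partial\sigma=\partial\tilde\sigma$. By Proposition~\ref{flux} there are
finite signed measures $a_\alpha$ and $b_\alpha$ on $E$ with
\begin{equation}\label{potential}
\begin{aligned}
 a_\beta-a_\alpha&=\nu(\sigma_{\alpha\beta})&&\text{for the cut with }L=S_0,\\
 b_\beta-b_\alpha&=\nu(\sigma_{\alpha\beta})&&\text{for the cut with }U=S_1.
\end{aligned}
\end{equation}
We may take them to be carried by the chains meeting $S_0$ and $S_1$
respectively, and to be nonnegative after adding a measure independent of
$\alpha$.

\subsection{Finite networks}

\begin{definition}\label{network}
A \emph{network} for $q$ is a finite directed graph $\Gamma$ whose vertices
have labels in $\cQ$, nondecreasing along arcs, together with:
\begin{enumerate}
\item a universally measurable map $\tau:S\to\Gamma$ such that $\tau(x)$
has label $q(x)$;
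\item for each $x\le y$ a directed path $\gamma(x,y)$ from $\tau(x)$ to
$\tau(y)$, universally measurable in $(x,y)$;
\item a set of \emph{crossing arcs} whose deletion leaves a forest.
\end{enumerate}
We require that $\gamma(x,y)$ contain a crossing arc only if $x\in S_0$ and
$y\notin S_0$. In that case it must contain exactly one, determined by
$C(x,y)$.
\end{definition}

For a function $F$ on the arcs, let $\partial F(u)$ be the sum over the
arcs entering $u$ minus the sum over those leaving $u$.

\begin{lemma}\label{flows}
Let $p_\alpha=\tau_*P_\alpha$. There are functions $c$ on the vertices and
$F_\alpha$ on the arcs such that, for $\alpha\le\beta$ in $A_1$,
\[
 p_\alpha=c+\partial F_\alpha,\qquad
 F_\beta(e)-F_\alpha(e)=\sigma_{\alpha\beta}\{(x,y):e\in\gamma(x,y)\}\ge0.
\]
\end{lemma}

\begin{proof}
Put $f_{\alpha\beta}(e)=\sigma_{\alpha\beta}\{e\in\gamma\}$, so that
$\partial f_{\alpha\beta}=p_\beta-p_\alpha$. The signed sum $f$ of these
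functions along a closed walk has $\partial f=0$. By
Proposition~\ref{flux}, the parts of the upward and downward couplings
which leave $S_0$ can be coupled with equal chains. Hence $f$ vanishes on
the crossing arcs. The other arcs form a forest, so $f=0$. Thus
$f_{\alpha\beta}=F_\beta-F_\alpha$ for suitable $F_\alpha$. Since $A_1$ is
connected, $p_\alpha-\partial F_\alpha$ does not depend on $\alpha$.
\end{proof}

\section{Monotonicity equivalence without measurable crowns}
\label{suff.sec}

This section is devoted to the remaining sufficient conditions.

\begin{theorem}\label{suff}
Suppose that $\cS$ has no measurable crown. Then monotonicity equivalence
holds for $(\cA,\cS)$ in each of the following cases:
\begin{enumerate}
\item $\cS$ is in Class~W, $\cA$ is $k$-Helly and $\cA^*$ is $l$-Helly,
where $k=d_\star(\cS)$ and $l=d^\star(\cS)$;
\item $\cS$ is in Class~Y and $\cA$ is enlargeable.
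\end{enumerate}
\end{theorem}

Components of $\cA$ can be realized independently, so we assume that $\cA$
is connected. Fix a stochastically monotone system, and fix $B$ and $q$ as
in Lemma~\ref{quotient}. In each case we choose a finite connected
$A_1\supseteq B$, depending only on $\cA$, $B$, $k$ and $l$, and then pass
to the setting of Section~\ref{flux.sec}.

\subsection{A network for Class W}\label{w.net}

Let $\cS$ be in Class~W. As there is no Y-poset, the points of $S_0$ are
minimal and those of $S_1$ are maximal. Every pair $x<y$ is regular, and so
is $(x,x)$ for $x\notin S_0\cup S_1$. Thus $E$ consists of all maximal
chains. Such a chain has at most one point in $S_0$, its \emph{foot}, and
at most one in $S_1$, its \emph{head}. Two distinct maximal chains share at
most one point, which is a common foot or a common head. If we pick a point
below $v\in S_1$ in each maximal chain through $v$, we get an antichain.
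Hence at most $k$ chains have the same head. Dually, at most $l$ have the
same foot.

The \emph{shape} of $C$ consists of the chain $q(C)$ in $\cQ$ and the
information whether $C$ has a foot and whether it has a head. Shape, foot
and head are measurable on $E$, since $S_0$, $S_1$ and the fibers of $q$
are $\sigma$-compact. For $w\in S_0$ let $\tau(w)$ be the set of shapes of
the chains through $w$. It determines $q(w)$, which is its label. It is
universally measurable, because containing a given shape is an analytic
condition on $w$. For $v\in S_1$ let $\tau(v)=q(v)$. The \emph{type} of $C$
is its shape, together with $\tau(w)$ if it has a foot $w$.

For each type $t$ of a chain $C$, form a directed path through new vertices
$(t,z)$, $z\in q(C)$, in increasing order and labeled by $z$. Put $\tau(w)$
in front if $C$ has a foot $w$, and $\tau(v)$ at the end if it has a head
$v$. We call this path a \emph{strand}, and let $\Gamma$ be the union of
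the strands. For $x\notin S_0\cup S_1$ put $\tau(x)=(t,q(x))$, where $t$ is
the type of $C(x,x)$. For $x<y$ let $\gamma(x,y)$ follow the strand of
$C(x,y)$, and let $\gamma(x,x)$ be trivial. The crossing arcs are those
leaving $\tau(S_0)$. After their deletion, strands meet only at their last
vertices. Thus $\Gamma$ is a network, and we take $c$ and $F_\alpha$ from
Lemma~\ref{flows}.

A vertex with no outgoing arc is a \emph{sink}. Any other vertex is either
a \emph{source}, with no incoming arc, or an \emph{inner vertex} of a
single strand. At most $\max(l,1)$ strands leave a source. The next lemma
plays the role of the interlacing inequalities of~\cite{machida}.

\begin{lemma}\label{sink}
Let $\varnothing\ne M\subseteq A_1$, and suppose that any $k$ or fewer
elements of $M$ have a lower bound in $A_1$. Then every sink $u$ satisfies
\begin{equation}\label{sink.ineq}
 c(u)+\sum_{e\text{ entering }u}\ \min_{\alpha\in M}F_\alpha(e)\ge0.
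\end{equation}
\end{lemma}

\begin{proof}
If $u\notin\tau(S_1)$, at most one arc enters $u$, and the left side is
$p_\alpha(u)$ for some $\alpha$. For the other sinks let $h$ be the head
map. Since the points of $S_1$ are maximal, \eqref{potential} shows that
$\rho=P_\alpha|_{S_1}-h_*b_\alpha$ does not depend on $\alpha\in A_1$. Put
$b=\bigwedge_{\alpha\in M}b_\alpha$. We claim that $\rho+h_*b\ge0$.

Partition $E$ into measurable sets $E_\alpha$, $\alpha\in M$, with
$b=b_\alpha$ on $E_\alpha$. For $v\in S_1$ let $J(v)$ be the set of
$\alpha$ such that some chain through $v$ lies in $E_\alpha$. This is a
universally measurable function, and $|J(v)|\le k$. For a value $J$ choose
a lower bound $\delta\in A_1$ of $J$. On the chains whose head $v$ has
$J(v)=J$ we have $b\ge b_\delta$. Hence $\rho+h_*b\ge P_\delta\ge0$ on
$\{v:J(v)=J\}$, which proves the claim.

The arcs $e_t$ entering $u\in\tau(S_1)$ correspond to the types $t$ of the
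chains with head in $\tau^{-1}(u)$. Write $b_\alpha(t)$ for the mass of the
chains of type $t$. By Lemma~\ref{flows} and \eqref{potential},
$F_\alpha(e_t)-b_\alpha(t)$ does not depend on $\alpha$. Moreover
\[
 c(u)+\sum_tF_\alpha(e_t)=p_\alpha(u)=\rho(\tau^{-1}(u))+\sum_tb_\alpha(t).
\]
So the left side of \eqref{sink.ineq} equals
$\rho(\tau^{-1}(u))+\sum_t\min_{\alpha\in M}b_\alpha(t)$. This is at least
$(\rho+h_*b)(\tau^{-1}(u))\ge0$.
\end{proof}

\subsection{Enlargement of cliques}

The following lemma allows the two Helly conditions to be used together.

\begin{lemma}\label{enlarge}
Let $G$ be a countable chordal graph and $3\le l\le\infty$. Let $\cF$ be a
countable $l$-Helly family of cliques such that any two equal or adjacent
vertices lie in a common member. Then every nonempty finite clique is
contained in a clique $K'$ for which $\cF\cup\{K'\}$ is $l$-Helly.
\end{lemma}

\begin{proof}
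Let $K$ be a finite clique. Let $U_1,\dots,U_r$, where $1\le r<l$, be
pairwise intersecting clusters of $\cF$ which all meet $K$, and put
$Z=\bigcap_iU_i$. We first show that $K\cup\{z\}$ is a clique for some
$z\in Z$.

Let $w\in K$. For each $i$ take a member containing $w$ and a point of
$K\cap U_i$. The union of these members is a cluster meeting every $U_i$,
so it meets $Z$. Thus some $z_w\in Z$ is equal or adjacent to $w$.

Next, $Z$ is connected in $G$. Given $z,z'\in Z$, take a shortest sequence
$M_1,\dots,M_n$ of members inside $U_1$ such that $z\in M_1$, $z'\in M_n$
and consecutive members intersect. For $j<n$ the clusters
\[
 M_1\cup\dots\cup M_j,\quad M_{j+1}\cup\dots\cup M_n,\quad U_2,\dots,U_r
\]
intersect pairwise, so they have a common element $z_j\in Z$. By minimality
of $n$ it lies in $M_j\cap M_{j+1}$. Consecutive terms of
$z,z_1,\dots,z_{n-1},z'$ lie in a common clique, as required.

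Take a finite connected $Z'\subseteq Z$ containing all $z_w$, and a clique
tree of $G$ restricted to $K\cup Z'$. The nodes meeting $Z'$ form a
subtree, and so do the nodes containing any given $w\in K$. These subtrees
intersect pairwise. A common node contains $K$ and a point of $Z$, which
proves the first assertion.

Now list all tuples $(U_1,\dots,U_r)$ of pairwise intersecting clusters
with $r<l$, each infinitely often. Start from the given clique. Whenever
the current clique meets all clusters of the current tuple, add to it a
point of their intersection as above. Let $K'$ be the union of the
resulting cliques. If $K'$ meets all clusters of a tuple, then it meets
their intersection.

This gives the condition on members in Lemma~\ref{helly}(ii). An induced
cycle $K',M_1,\dots,M_n$ with $n\ge3$ is also impossible, because $K'$
would meet $M_1$ and $M_2\cup\dots\cup M_n$ but not their intersection.
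\end{proof}

\begin{corollary}\label{family}
Suppose that the lower bound graph $G$ of $\cA$ is chordal and that $\cA^*$
is $l$-Helly, where $l\ge3$. Let $K_1,\dots,K_m$ be the maximal cliques of
$G$ restricted to $B$. Then there are finite cliques $M_i\supseteq K_i$ of
$G$, and finite sets $M_\alpha$ with
$B\cap\up\alpha\subseteq M_\alpha\subseteq\up\alpha$ for $\alpha\in B$,
which together form an $l$-Helly family.
\end{corollary}

\begin{proof}
Choose a countable $A'\supseteq B$ such that any finite subset of $A'$ with
an upper (or lower) bound in $A$ has one in $A'$. The sets
$A'\cap\up\alpha$, $\alpha\in A'$, satisfy the hypothesis of
Lemma~\ref{enlarge} for $G$ restricted to $A'$. Apply the lemma
successively to $K_1,\dots,K_m$. Keep the $m$ new members and those indexed
by $B$. Finally intersect them with a finite set which contains $B$ and a
point of each of their nonempty intersections.
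\end{proof}

\subsection{Proof of Theorem~\ref{suff} for Class W with branching}

Suppose that $\max(k,l)\ge3$. By duality we may assume $k\ge3$, so that the
lower bound graph is chordal. Let $K_1,\dots,K_m$ be its maximal cliques on
$B$. If $l\ge3$, take $M_i$ and $M_\alpha$ from Corollary~\ref{family}. If
$l\le2$, put $M_i=K_i$. Since $\cA$ is $k$-Helly, any $k$ or fewer elements
of $M_i$ have a lower bound. Let $A_1$ contain all these sets and one such
bound for each choice. Then \eqref{sink.ineq} holds for every $M_i$.

Add to the $F_\alpha$ a function independent of $\alpha$, and change $c$
accordingly, so that $F_\alpha\ge0$ and $c=0$ at the inner vertices. This
affects neither $p_\alpha$ nor \eqref{sink.ineq}. These two conditions, the
monotonicity of $F_\alpha$ in $\alpha$, the inequalities
$p_\alpha=c+\partial F_\alpha\ge0$ and \eqref{sink.ineq} for the $M_i$
define a rational polyhedral cone of data $(c,(F_\alpha)_{\alpha\in A_1})$.
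Call a map $B\to\Gamma$ \emph{monotone} if its labels are. We shall find a
nonnegative measure on monotone maps with marginals $p_\alpha$. The cone is
generated by integer points, so we may assume that the data are integers,
with arbitrary total mass.

A \emph{token} is a pair $(t,n)$, where $t$ is a strand with at least one
arc and $n$ is a positive integer. As $p_\alpha\ge0$, the function
$F_\alpha$ is nonincreasing along $t$. The token is \emph{active} at
$\alpha$ if $n\le F_\alpha(e)$ for the first arc $e$ of $t$. Its
\emph{position} is then the terminal vertex of the last arc with this
property. Let $\Lambda_\alpha$ be the set of active tokens, and put
$\Lambda(M)=\bigcap_{\alpha\in M}\Lambda_\alpha$. As $\alpha$ increases,
$\Lambda_\alpha$ grows and positions advance. The number of active tokens
on the strands from a source $w$ is
\begin{equation}\label{capacity}
 c(w)-p_\alpha(w)\le c(w).
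\end{equation}
The \emph{colors} of $w$ are the pairs $(w,j)$ with $1\le j\le c(w)$. A
\emph{coloring} of a set of tokens is an injection which gives each token a
color of its own source.

\begin{lemma}\label{coloring}
There are colorings $\chi_\alpha$ of $\Lambda_\alpha$, $\alpha\in B$, such
that
\begin{enumerate}
\item $\chi_\beta$ extends $\chi_\alpha$ whenever $\alpha\le\beta$;
\item for each $i$, the $\chi_\alpha$ with $\alpha\in K_i$ agree on
$\Lambda(M_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $l\le2$, give the $n$th token the color $(w,n)$ on one strand from $w$,
and $(w,c(w)+1-n)$ on the other if there is one. By \eqref{capacity} this
is a coloring of each $\Lambda_\alpha$.

Let $l\ge3$, and take a clique tree for the intersection graph of the
family in Corollary~\ref{family}. For a node $s$ put
$\Lambda^s=\bigcup_{M\in s}\Lambda(M)$. Fix a source $w$. For each of the
at most $l$ strands from $w$, choose $M\in s$ such that $\Lambda(M)$ has
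the most tokens on that strand. The chosen sets have a common element
$\delta\in A_1$, and all tokens of $\Lambda^s$ from $w$ are active at
$\delta$. By \eqref{capacity} there are at most $c(w)$ of them.

We can therefore color the sets $\Lambda^s$ in turn, moving away from a
fixed node. Tokens shared with the parent keep their colors, and the others
receive unused colors. The nodes containing a member $M$ form a subtree, so
they induce one coloring $\chi_M$ of $\Lambda(M)$. If $M$ meets $M'$, the
two lie in a common node, and $\chi_M$ and $\chi_{M'}$ agree where both are
defined. Since $\Lambda(M_\alpha)=\Lambda_\alpha$, we may put
$\chi_\alpha=\chi_{M_\alpha}$. Now (i) follows from
$\beta\in M_\alpha\cap M_\beta$, and (ii) from
$\alpha\in M_\alpha\cap M_i$.
\end{proof}

For each color $(w,j)$ define a map $x^{w,j}:B\to\Gamma$. Its value at
$\alpha$ is the position of the token having this color under
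$\chi_\alpha$, or $w$ if there is no such token. By Lemma~\ref{coloring}(i)
the map is monotone. Let $\bar u$ denote the constant map with value $u$,
and consider the signed measure on monotone maps
\[
 \mu=\sum_{(w,j)}\delta_{x^{w,j}}+\sum_{u\text{ sink}}c(u)\,\delta_{\bar u}.
\]
Its marginal at $\alpha$ is $p_\alpha$. At a source this follows from
\eqref{capacity}. At any other vertex $u$ it holds because exactly
$\partial F_\alpha(u)$ tokens have position $u$.

The coefficients $c(u)$ may be negative, but the projection of $\mu$ to
$\Gamma^{K_i}$ is nonnegative. To see this, let $e$ be the last arc of a
strand $t$ ending at $u$. The tokens $(t,n)$ with
$n\le\min_{\alpha\in M_i}F_\alpha(e)$ belong to $\Lambda(M_i)$, and have
position $u$ at every $\alpha\in K_i$. By Lemma~\ref{coloring}(ii) each has
one color throughout $K_i$, whose map is constantly $u$ on $K_i$. Distinct
tokens have distinct colors. Hence the projected mass of $\bar u$ is at
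least the left side of \eqref{sink.ineq} for $M_i$.

These projections are consistent, since they come from one signed measure.
Vorob'ev's gluing gives a nonnegative measure on $\Gamma^B$ with the same
projections. Every comparable pair of $B$ lies in some $K_i$, so this
measure is carried by monotone maps. Returning to the original data and
taking labels, we realize $(q_*P_\alpha:\alpha\in B)$. \qed

\subsection{Proof of Theorem~\ref{suff} for Class W without branching}

Suppose that $k,l\le2$, and take any finite connected $A_1\supseteq B$.
Each point of $S_0\cup S_1$ lies in exactly two maximal chains. Chains
joined end to end cannot close up, because their feet and heads would form
a finite subposet with a cycle. Join two points of $S_0$ if they have a
common upper bound. This gives a Borel forest $G$ of degree at most two. We
shall break it into bounded pieces at small cost.

Every locally finite Borel graph has a Borel maximal independent
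set~\cite{kst}. So for $N\ge1$ there is a Borel set $M\subseteq S_0$ whose
points are more than $2N$ apart in $G$, and which is within distance $2N$
of every vertex. For $1\le r\le N$ let $D_r$ be the set of vertices at
distance exactly $r$ from $M$. A path with $6N+1$ vertices contains a point
of $M$ within $2N$ of its middle, and hence meets every $D_r$. Put
$a=\sum_{\alpha\in A_1}a_\alpha$, and let $E_D$ denote the set of chains
with foot in $D$. The $D_r$ are disjoint, so one of them, say $D$,
satisfies
\begin{equation}\label{small}
 a(E_D)+\sum_{\alpha\in A_1}P_\alpha(D)\le\frac{a(E)+|A_1|}{N}.
\end{equation}

Form a poset $\cS'$ by splitting each point of $D$ into two, one for each
chain through it. Identify the new points with $E_D$, and let them inherit
their values of $q$. Define
\[
 P'_\alpha=P_\alpha|_{S\setminus D}+(a-a_\alpha)|_{E_D}.
\]
For $\alpha\le\beta$ modify $\sigma_{\alpha\beta}$ as follows. Discard the
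pairs $(x,x)$ with $x\in D$. In the pairs $x<y$ with $x\in D$, replace $x$
by the new point $C(x,y)$. Then add $(a-a_\beta)|_{E_D}$ on the diagonal.
By \eqref{potential} the result is a monotone coupling of $P'_\alpha$ and
$P'_\beta$. In particular all $P'_\alpha$ have the same mass.

Each component of $\cS'$ is a row of at most $12N+2$ chains joined end to
end. List the row starting from the end chain with the smaller code. Record
the successive shapes, and whether each junction is a foot or a head. There
are finitely many records. For each one, lay out a separate strand for each
chain as in Section~\ref{w.net}, and join the strands as recorded. This
gives a finite poset whose Hasse diagram is a path. Let $\mathcal{T}$ be
the disjoint union of these posets.

Sending each point to its place in the record of its row defines a monotone
map $\cS'\to\mathcal{T}$, and its composition with the labels is $q$. Its
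fibers are analytic, new points being identified with their codes. Indeed,
a row with a given record is described by finitely many regular pairs
subject to Borel conditions. By (F2) for $\mathcal{T}$, the normalized
system $(q_*P'_\alpha)$ is realizably monotone. By \eqref{small} it tends
to $(q_*P_\alpha)$ as $N\to\infty$. Realizably monotone systems on $\cQ$
form a closed set, which completes the proof of case (i). \qed

\subsection{Proof of Theorem~\ref{suff} for Class Y}

As in~\cite{fm2001} we insert distributions at the new elements of an
acyclic enlargement. We do so on a network. Take any finite connected
$A_1\supseteq B$, and use the cut with $L=S_0$.

For each nonempty chain $Z$ of $\cQ$, introduce vertices $(0,Z)$ and
$(1,Z)$ with labels $\max Z$ and $\min Z$. For $|Z|\ge2$ draw the arcs
\[
 (0,Z\setminus\{\max Z\})\to(0,Z),\qquad
 (1,Z)\to(1,Z\setminus\{\min Z\}).
\]
They form a forest. Draw a crossing arc $(0,Z)\to(1,Z')$ whenever
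$\max Z\le\min Z'$. Put $\tau(x)=(0,q(\dn x))$ on $L$ and
$\tau(x)=(1,q(\up x))$ on $U$. For $x\le y$ in $L$, the chain $q(\dn x)$ is
an initial segment of $q(\dn y)$, which determines $\gamma(x,y)$. The case
of $U$ is dual. For $x\in L$ and $y\in U$, take the path through the
crossing arc $(0,q(C\cap L))\to(1,q(C\cap U))$, where $C=C(x,y)$. All these
choices are Boolean combinations of analytic conditions. So we have a
network, and Lemma~\ref{flows} applies.

Embed $B$ in a finite acyclic poset $\tilde B$. We may replace $\tilde B$
by its order-convex subset $\up B\cap\dn B$, which is still acyclic. For
$m\in\tilde B$ define
\[
 F_m(e)=\begin{cases}
 \min\{F_\beta(e):\beta\in B,\ \beta\ge m\}
   &\text{if $e$ leaves a vertex $(0,Z)$;}\\
 \max\{F_\alpha(e):\alpha\in B,\ \alpha\le m\}
   &\text{if $e$ leaves a vertex $(1,Z)$.}
 \end{cases}
\]
This is nondecreasing in $m$ and agrees with the given functions on $B$.
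Put $p_m=c+\partial F_m$. At most one arc enters a vertex $u=(0,Z)$.
Choosing $\beta\ge m$ in $B$ with $F_\beta=F_m$ on that arc, we get
$p_m(u)\ge p_\beta(u)\ge0$. At most one arc leaves a vertex $u=(1,Z)$, and
similarly $p_m(u)\ge p_\alpha(u)\ge0$ for some $\alpha\le m$ in $B$.

Thus the $p_m$ are probability measures. Their images in $\cQ$ are
stochastically monotone, since labels do not decrease along arcs. By (F1)
they are realizably monotone, and so is the subsystem indexed by $B$. \qed

\section{Monotonicity inequivalence}\label{nec.sec}

The proof of Theorem~\ref{main} is completed by the following proposition.

\begin{proposition}\label{nec}
Suppose that monotonicity equivalence holds for $(\cA,\cS)$, where $\cS$ is
a Polish poset.
\begin{enumerate}
\item $\cA$ is $d_\star(\cS)$-Helly and $\cA^*$ is $d^\star(\cS)$-Helly.
\item If $\cS$ contains a Y-poset, then $\cA$ is enlargeable.
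\item If $\cS$ is in Class~B or has a measurable crown, then $\cA$ is
acyclic.
\end{enumerate}
\end{proposition}

We use two simple observations about a monotone realization. If $V$ is a
Borel up-set or down-set and $P_\alpha(V)$ is constant on a connected set
of indices, then the events $\{X_\alpha\in V\}$ coincide almost surely on
that set. If $P_\alpha$ itself is constant on a connected set, then so is
$X_\alpha$ almost surely. The second follows from the first, applied to the
up-sets $\up V_i$ of \eqref{rectangles}.

\subsection{Proof of Proposition~\ref{nec} for W- and Y-posets}

Both parts exhibit disjoint events of total probability greater than one,
as in~\cite[Section~4]{machida}.

For (i), let $D_1,\dots,D_n$ be pairwise intersecting connected down-sets
with no common element, and suppose that $\cS$ contains the
W$_\star$-poset $y_1,\dots,y_n<z$. Let $P_\alpha$ put mass $1/(n-1)$ on
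$y_j$ whenever $\alpha\in D_j$, and the remaining mass on $z$. This system
is stochastically monotone. In a realization, the event $\{X_\alpha=y_j\}$
is the same for all $\alpha\in D_j$. These $n$ events are almost surely
disjoint, because the $D_j$ intersect pairwise. Their total probability is
$n/(n-1)$, a contradiction. The assertion for $\cA^*$ is dual.

For (ii), enlargeability is self-dual, so we may assume that $\cS$ contains
$y_1,y_2<z<w$. We claim that if two connected down-sets $D_1,D_2$
intersect, then their traces on any $\dn\alpha$ are nested. Otherwise take
$\xi_1\in D_1\setminus D_2$ and $\xi_2\in D_2\setminus D_1$ below $\alpha$.
The connected up-set $U=\up\xi_1\cup\up\xi_2$ meets $D_1$ and $D_2$, but
not $D_1\cap D_2$. Put mass $1/2$ on $y_1$, $y_2$ and $w$ for the indices
in $D_1$, $D_2$ and $U$ respectively, and the remaining mass on $z$. This
system is stochastically monotone. A realization would give three disjoint
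events of probability $1/2$, which proves the claim. By induction, if
consecutive sets among $\dn\beta_0,\dots,\dn\beta_n$ intersect, then one of
these sets contains the traces of all of them on $\dn\alpha$.

We finish with the intersection diagram known from the theory of
$\gamma$-acyclic hypergraphs~\cite{fagin}. For finite $B\subseteq A$,
consider the nonempty intersections of one or more sets $\dn\beta$ with
$\beta\in B$. Under inclusion they form a finite poset containing a copy of
$B$. Suppose that its Hasse diagram has a cycle $F,G_0,\dots,G_n$, with $F$
maximal on the cycle. No $G_j$ contains $F$, so there are $\beta_j\in B$
with $G_j\subseteq\dn\beta_j$ and $F\not\subseteq\dn\beta_j$. Consecutive
sets $\dn\beta_j$ intersect, and $F$ lies in some $\dn\alpha$. Hence some
$\dn\beta_j$ contains both $G_0$ and $G_n$, which are distinct elements
covered by $F$. Then $F\cap\dn\beta_j$ lies strictly between $G_0$ and $F$,
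a contradiction. \qed

\subsection{Reduction to the diamond and the bowtie}

\begin{lemma}\label{reduce}
If monotonicity equivalence holds for $(\cA,\cS)$ and $\cA$ is not acyclic,
then it holds with the diamond or the bowtie in place of $\cA$.
\end{lemma}

\begin{proof}
Suppose that $\cA$ contains a diamond $a<b,c<d$. Send an element to $d$ if
it is in $\up b\cap\up c$, to $b$ or $c$ if it is in only that one of the
two up-sets, and to $a$ otherwise. This is a monotone retraction, along
which any system on the diamond extends to $\cA$. We may therefore assume
that all intervals of $\cA$ are chains.

Take a finite set contained in no finite acyclic subposet. Among its finite
supersets choose $B$ whose Hasse diagram has the least cycle rank, that is,
edges minus vertices plus components. Let $z\notin B$ lie between two
elements of $B$. Let $X$ be the set of maximal elements of $B\cap\dn z$,
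and $Y$ the set of minimal elements of $B\cap\up z$. Since intervals are
chains, all pairs in $X\times Y$ are Hasse edges of $B$. Adding $z$
replaces exactly these edges by $|X|+|Y|$ new ones, and lowers the rank by
$(|X|-1)(|Y|-1)$. Hence $|X|=1$ or $|Y|=1$.

Let $x<y$ be an edge on a cycle of the Hasse diagram of $B$. Split the
chain $[x,y]$ of $\cA$ into the initial segment
\[
 I=\{z\in[x,y]:B\cap\dn z=B\cap\dn x\}
\]
and its complement $J$. By the preceding paragraph,
$B\cap\up z=B\cap\up y$ for all $z\in J$. The sets $D=\dn I$ and $U=\up J$
are disjoint and connected, and $x<y$ is the only Hasse edge of $B$ between
them. An element lying between $D$ and $U$ is comparable with some point of
$I$ and some point of $J$, so it belongs to $D\cup U$. Consequently
$N=\up D\setminus(D\cup U)$ is an up-set. With $R=A\setminus\up D$, we have
partitioned $A$ into down-sets $D,R$ and up-sets $U,N$.

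Given a stochastically monotone system $P_D,P_R\preceq P_U,P_N$ on the
bowtie, assign these measures to the elements of the four parts, and
realize the resulting system on $\cA$. Follow the rest of the cycle from
$x$ until it first enters $U$. It enters from a run of consecutive elements
of $R$, which is preceded by some $z\in N$. Let $r$ belong to this run. The
realization is almost surely constant on $D$, on $U$ and on the run. Since
$z\in\up D$, we obtain $X_x,X_r\le X_y,X_z$, which realizes the given
system.
\end{proof}

\subsection{Proof of Proposition~\ref{nec} for measurable crowns}

By Lemma~\ref{reduce} it remains to show that monotonicity equivalence
fails for both the diamond and the bowtie. For Class~B this is (F3),
applied to a finite subposet of $\cS$. So let $\cS$ be in Class~Y or~W,
with a measurable crown $(\pi,\pi')$. Recall that the crown is carried by
$S_0\times S_1$, and that $S_0\cap S_1=\varnothing$.

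\emph{The diamond.} It is not enlargeable, so part (ii) covers Class~Y. In
Class~W the points of $S_0$ are minimal and those of $S_1$ are maximal.
Since $\pi\ne\pi'$, there is a Borel set $V$ with
$\pi(V\times\cdot)\ne\pi'(V\times\cdot)$. Let $P$ be the law under $\pi$ of
the point which equals $y$ if $x\in V$ and $x$ otherwise. Define $P'$ from
$\pi'$ in the same way. Then $\pi^1\preceq P,P'\preceq\pi^2$.

Suppose that $X\le Z\le Y$ have laws $\pi^1,P,\pi^2$. On $\{Z\in S_0\}$ we
have $X=Z\notin V$ almost surely. The events $\{Z\in S_0\}$ and
$\{X\notin V\}$ have equal probability, so they coincide. On their
complement $Z\in S_1$, and thus $Y=Z$. Hence
$\mathbb{P}(X\in V,\,Y\in\cdot)=\pi(V\times\cdot)$. A realization on the
diamond would give the same identity for $\pi'$, which is impossible.

\emph{The bowtie.} Order the finite signed measures on $S$ by the cone of
all $\partial\sigma$, where $\sigma$ is a finite measure on $\{x\le y\}$.
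This is a partial order, since $\partial\sigma=0$ forces $\sigma$ onto the
diagonal. Suppose that monotonicity equivalence holds for the bowtie. Given
$g_1,g_2\le h_1,h_2$ in this order, add a common measure and normalize to
obtain probability measures. Realize them by $X_1,X_2\le Y_1,Y_2$. As $\cS$
contains no bowtie, either $X_1,X_2$ or $Y_1,Y_2$ are comparable. Take
$\max(X_1,X_2)$ in the first case and $\min(Y_1,Y_2)$ otherwise. Its law
yields a signed measure lying above $g_1,g_2$ and below $h_1,h_2$.

The group of signed measures thus has the interpolation property. It
follows that it has the Riesz refinement
property~\cite[Chapter~2]{goodearl}: if two finite sums $\sum_ig_i$ and
$\sum_jh_j$ of elements of the cone are equal, then there are $g_{ij}$ in
the cone with $\sum_jg_{ij}=g_i$ and $\sum_ig_{ij}=h_j$.

Choose compact sets $K\subseteq H\cap(S_0\times S_1)$ and
$K'\subseteq H'\cap(S_0\times S_1)$ with $\pi(K),\pi'(K')>1/2$. The
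quadruples which form a chain make up a closed set disjoint from
$K\times K'$. By partitioning $K$ and $K'$ into finitely many small pieces,
we can therefore write
\[
 \pi=\sum_{i\ge0}\pi_i,\qquad\pi'=\sum_{j\ge0}\pi'_j
\]
with the following properties. The masses of $\pi_0$ and $\pi'_0$ are less
than $1/2$. For $i,j\ge1$, the measures $\pi_i$ and $\pi'_j$ are carried by
compact rectangles $V_i\times W_i$ and $V'_j\times W'_j$ in
$S_0\times S_1$, and no chain meets all four of $V_i,W_i,V'_j,W'_j$.

Refine $\sum_i\partial\pi_i=\sum_j\partial\pi'_j$ by elements
$\partial\sigma_{ij}$. The numbers $\partial\sigma_{ij}(S_1)$ are
nonnegative and sum to one. Those with $i=0$ sum to less than $1/2$, and so
do those with $j=0$. Hence for some $i,j\ge1$ the measure $\sigma_{ij}$
charges the pairs $(x,y)$ with $x\notin S_1$ and $y\in S_1$.

The measure $\partial\pi_i$ gives mass zero to each of the up-sets
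$S_1\cup\up V_i$ and $S_1\setminus\dn W_i$. All its summands are
nonnegative on up-sets, so $\partial\sigma_{ij}$ also gives them mass zero.
Thus $\sigma_{ij}$ moves no mass into either set, and almost all of the
above pairs have $x\in\up V_i$ and $y\in\dn W_i$. In the same way
$x\in\up V'_j$ and $y\in\dn W'_j$. For such a pair $\dn x\cup\up y$ is a
chain, because $x\notin S_1$ and $y\notin S_0$. This chain meets all four
sets, a contradiction. The proofs of Proposition~\ref{nec} and
Theorem~\ref{main} are complete. \qed

\end{document}
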